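\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{axiom}[theorem]{Axiom}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OF}{{\mathcal O_F}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Fp}{{\mathbb F_\pp}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DMgm}{\mathbf{DM}_{\mathrm{gm}}}
\newcommand{\MM}{\mathbf{MM}}
\renewcommand{\H}{\mathrm H}
\newcommand{\pH}{{}^{\mathrm p}\mathrm H}
\newcommand{\M}{\mathrm M}
\newcommand{\h}{\mathrm h}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\title{$f$-cohomology via residues}
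\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming the conjectural formalism of mixed motives, Scholbach showed that both
definitions of the $f$-cohomology of a motive over a number field compute the
motivic cohomology of its intermediate extension to the ring of integers. We give
a short proof of his comparison theorems, using only part of his hypotheses. Both
definitions and the cohomology of the intermediate extension are identified with
the common kernel of residue maps at the finite places. The proof needs neither
perverse $\ell$-adic sheaves nor spectral sequences.
\end{abstract}

The purpose of this note is to simplify the proof of the main result of
\cite{Sch}. Let $F$ be a number field and $N$ a mixed motive over $F$. The
$f$-cohomology of $N$ is the part of $\H^1(F,N)$ that enters Beilinson's conjecture
on special $L$-values. For $N=\one(1)$ it is the subspace
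$\mathcal O_F^\times\otimes\Q$ of $F^\times\otimes\Q$.

One way to define it is to require the $\ell$-adic realizations of a class to be
unramified \cite{BeiH,BK}. As in \cite{Sch}, we impose no condition at the places
over $\ell$. Another way, available for $N=\h^{i-1}(X_\eta,n)$ with $X_\eta$ smooth
projective and $i<2n$, is to require the class to extend to a regular proper model
of $X_\eta$ \cite{BeiN}. Scholl extended this definition to Chow motives
\cite{SchollI}. Following an idea of Huber, Scholbach proved that either definition
gives $\H^0(\OF,\eta_{!*}(N[1]))$, where $\eta_{!*}$ is an intermediate extension
from the generic point \cite[Theorems 6.8, 6.11, 6.13]{Sch}. These three statements
are Theorems \ref{thm:ram}, \ref{thm:model} and \ref{thm:scholl} below. Like the
originals they are conditional, since the definition of $\eta_{!*}$ already requires
a motivic $t$-structure.

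In \cite{Sch} the two definitions are treated by different arguments. We treat them
together. A cohomology class of any motivic complex $K$ over $F$ has a residue in
the cohomology of $i_\pp^*\eta_*K$ at each finite place $\pp$. Let $\H^r_!(F,K)$ be
the group of classes of degree $r$ whose residues all vanish. The proof rests on two
observations.
\begin{enumerate}
\item Let $L$ be any geometric motive over $\OF$ extending $K$. If the fibers of $L$
at the closed points have no cohomology in degree $r$, then the image of
$\H^r(\OF,L)$ is $\H^r_!(F,K)$ (Proposition \ref{prop:key}). This applies to the
intermediate extension for degree reasons, and to the whole motive of a projective
model for weight reasons.
\item Over a finite field, every nonzero morphism out of $\one$ has a retraction
(Lemma \ref{lem:split}). Hence a nonzero residue survives in the geometric stalk of
the $\ell$-adic realization, where it is the restriction of the class to inertia.
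\end{enumerate}
The first observation replaces the spectral sequences in the proof of
\cite[Theorem 6.11]{Sch}, together with Lemmas 5.2 and 6.12 there. The second makes
it unnecessary to compute the realization of $\eta_{!*}$. Thus perverse sheaves over
number rings \cite[Sections 3, 5.5]{Sch} and the local and global Hochschild--Serre
and Leray comparisons \cite[Lemmas 6.3, 6.5]{Sch} disappear, and Theorem
\ref{thm:ram} is proved without weights. Realizations are assumed to be $t$-exact
over $F$ only, and are not assumed to respect weights.

One simplification was known before. Scholbach later noticed, using a definition
suggested by Kahn, that every motive is generically smooth, so that his
decomposition axiom can be dropped \cite[Section 1.2]{SchL}. Lemma \ref{lem:smooth}
is this observation, with a proof included. Jannsen and Scholl compared the two
definitions directly, under other conjectures, by relating inertia to the boundary
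map in $K'$-theory through duality \cite{SchollII}. Bondarko described Scholl's
groups unconditionally by means of the Chow weight structure \cite{Bon}. These two
approaches do not go through $\eta_{!*}$.

The note is organized as follows. Sections \ref{sec:geom} and \ref{sec:mixed} state
the axioms and their first consequences. Section \ref{sec:rings} introduces residues
and computes the cohomology of $\eta_{!*}$. Section \ref{sec:f} contains the
comparison theorems. No lemma or theorem of \cite{Sch} is used.

Several ingredients are borrowed. For a mixed motive, the kernel of the residues
occurs within the proof of \cite[Theorem 6.8]{Sch}, and a weight argument on special
fibers occurs in \cite[Lemma 6.12]{Sch}. Our weight argument for $i=2n$ is
Scholbach's, slightly shortened. The characterization of intermediate extensions by
$i^*$ and $i^!$ comes from \cite[1.4]{BBD}, and the splitting of complexes in
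cohomological dimension at most one is standard. The notation $\H_!$ recalls the
interior cohomology of a local system on a curve, which is classically computed by
the intermediate extension; see \cite{Wil} for a motivic form of interior cohomology.

\section{Geometric motives}\label{sec:geom}

Put $S=\Spec\OF$. The letter $U$ denotes a nonempty open subscheme and $j:U\to S$
its inclusion. We write $\eta$ for the generic point and $i_\pp$ for the inclusion
of a closed point $\Spec\Fp$, in $S$ or in $U$.

We work in the framework of \cite[Sections 1, 2]{Sch}, which axiomatizes the
$\Q$-linear tensor triangulated categories $\DM(T)$ of \cite{CD}. The subcategory of
compact objects is $\DMgm(T)$; it contains $\one$. For $f:X\to T$ of finite type set
\[
\M(X)=f_*\one,\qquad \H^r(T,K)=\Hom(\one,K[r]),\qquad \H^i(X,n)=\H^i(T,\M(X)(n)),
\]
and let $K^\vee=\underline{\Hom}(K,\one)$. We list the properties that we use,
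spelling out the usual compatibilities that are tacit in \cite{Sch}.

\begin{axiom}[Functoriality]\label{ax:six}
The categories $\DM(T)$ have direct sums and carry the six functors, inverse images
being monoidal. Compactness is preserved by $\otimes$, $\underline{\Hom}$, $f^*$,
$f^!$, and by $f_*$, $f_!$ for $f$ of finite type.
\begin{enumerate}
\item[(a)] For a closed immersion $i$ with open complement $j$, the functors
$i^*i_*$, $j^*j_*$, $j^*j_!$ are the identity, and $j^*i_*$, $i^*j_!$, $i^!j_*$ are
zero.
\item[(b)] If $f:X\to T$ is projective, then $f_!=f_*$ and $\M(X)$ commutes with
base change. If $f$ is also smooth of relative dimension $d$, then
$f^!=f^*(d)[2d]$.
\item[(c)] (Duality and absolute purity.) For $A\in\DMgm(U)$ and $\pp\in U$ one has
$i_\pp^!(A^\vee)\cong(i_\pp^*A)^\vee(-1)[-2]$.
\item[(d)] For regular $X$ one has $\H^i(X,n)=K_{2n-i}(X)_\Q^{(n)}$, naturally in
$X$. There is a tensor embedding $\iota$ of Chow motives over $F$ into $\DMgm(F)$
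with $\iota(h(X,n))=\M(X)(n)[2n]$. In particular $\End(\one)=\Q$ over a field, and
$\H^{2n}(X,n)=\CH^n(X)_\Q$ for $X$ smooth projective over $F$.
\end{enumerate}
\end{axiom}

\begin{axiom}[The generic point]\label{ax:gen}
For $L\in\DMgm(S)$ the adjunction maps form a distinguished triangle
\begin{equation}\label{eq:loc}
\bigoplus_\qq i_{\qq*}i_\qq^!L\longrightarrow L\longrightarrow\eta_*\eta^*L .
\end{equation}
The functor $\eta^*:\varinjlim_U\DMgm(U)\to\DMgm(F)$ is an equivalence
(continuity), and every object of $\DMgm(F)$ is strongly dualizable.
\end{axiom}

The last sentence records standard facts (\cite[4.3.4, 14.3.1]{CD},
\cite[4.3.7]{Voe}) and adds nothing to the hypotheses of \cite{Sch}. Indeed, full
faithfulness results from mapping a compact object to
$\varinjlim j_*j^*L=\eta_*\eta^*L$ \cite[Axiom 1.16]{Sch}. The objects that extend
to some $U$ then form a thick subcategory, as do the strongly dualizable ones. Both
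subcategories contain the Chow motives, which generate $\DMgm(F)$
\cite[Axiom 1.15]{Sch}.

\begin{axiom}[Realization]\label{ax:real}
Let $T$ be $\Spec F$, $\Spec\Fp$ or some $U$, and let $\ell$ be a prime invertible
on $T$. There is a triangulated functor $K\mapsto K_\ell$ from $\DMgm(T)$ to
$\mathbf D^{\mathrm b}_c(T,\Q_\ell)$ with $\one_\ell=\Q_\ell$. These functors
commute with the six functors and induce the usual cycle class maps.
\end{axiom}

\section{Mixed motives}\label{sec:mixed}

In this section $T$ is $\Spec F$, $\Spec\Fp$ or some $U$. The next three axioms are
conjectures, and we assume them from now on. They are taken from
\cite[Axioms 4.1, 4.2, 4.5, 4.6, 4.8, 4.11]{Sch}, with the conventions on Tate
twists and on the weight of $\one$ that are in force there.

\begin{axiom}[The motivic $t$-structure]\label{ax:t}
$\DMgm(T)$ has a bounded $t$-structure, stable under Tate twists, with heart
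$\MM(T)$ and cohomology functors $\pH^s$. Over a field, $\one$ lies in the heart.
For $A,B$ in the heart, $\Hom(A,B[m])$ vanishes for $m>0$ over $\Fp$ and for $m>1$
over $F$.
\end{axiom}

Objects of the heart are called mixed motives. We put $\h^i(X,n)=\pH^i(\M(X)(n))$.

\begin{axiom}[Exactness]\label{ax:exact}
The functors $j^*$, $j_!$, $j_*$ and $\eta^*[-1]$ are $t$-exact. The functors
$i_\pp^*$ and $i_\pp^!$ send mixed motives to degrees $[-1,0]$ and $[0,1]$,
respectively. Over $F$, the $\ell$-adic realization is $t$-exact.
\end{axiom}

\begin{axiom}[Weights]\label{ax:wt}
Mixed motives have a finite functorial weight filtration, for which all morphisms
are strict. Say that $K\in\DMgm(T)$ has weights $\le w$ if each $\pH^sK$ has weights
$\le w+s$, and likewise for $\ge w$.
\begin{enumerate}
\item[(a)] The object $\one$ has weight $0$, and the twist $(n)$ lowers weights by
$2n$.
\item[(b)] For $f$ quasi-projective, $f_!f^*$ preserves weights $\le0$. The functors
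$f_*f^!$, $j_*$ and $i_\pp^!$ preserve weights $\ge0$.
\item[(c)] The pure objects of $\MM(F)$ form the category of numerical motives
(which is abelian and semisimple by \cite{Jan}).
\end{enumerate}
\end{axiom}

By strictness, the weights of a subobject or quotient of a mixed motive $N$ are
among those of $N$. Over a field we therefore have
\begin{equation}\label{eq:w1}
\Hom(\one,N)=0\quad\text{if $0$ is not a weight of $N$.}
\end{equation}
If $f:Y\to T$ is projective, then $\M(Y)=f_!f^*\one$. If $f$ is also smooth of
relative dimension $d$, this equals $f_*f^!\one(-d)[-2d]$. Hence, for projective
$Y$,
\begin{equation}\label{eq:w2}
\h^i(Y,n)\text{ has weights }\le i-2n,\text{ with equality if $Y/T$ is smooth.}
\end{equation}

\begin{lemma}\label{lem:split}
(a) For $K\in\DMgm(\Fp)$ one has $\H^r(\Fp,K)=\Hom(\one,\pH^rK)$, and every nonzero
morphism $\one\to K$ has a retraction.

(b) For $K\in\DMgm(F)$ there is a natural exact sequence
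\[
0\to\H^1(F,\pH^{r-1}K)\xrightarrow{\ e\ }\H^r(F,K)\to\H^0(F,\pH^rK)\to0,
\]
and $e$ is induced by a split monomorphism $(\pH^{r-1}K)[1-r]\to K$.
\end{lemma}

\begin{proof}
Over either field, the boundary map $\tau_{>s}K\to(\tau_{\le s}K)[1]$ is zero, by
d\'evissage to groups $\Hom(A,B[m])$ with $A,B$ mixed and $m\ge2$. So all truncation
triangles split, and $K\cong\bigoplus_s(\pH^sK)[-s]$. Only the summand $s=r$
contributes to $\H^r$ over $\Fp$, and only $s=r-1,r$ contribute over $F$. This gives
the formula in (a) and all of (b). The map $e$ is natural because it is the
composite $\H^1(F,\pH^{r-1}K)\cong\H^r(F,\tau_{\le r-1}K)\to\H^r(F,K)$.

In $\MM(\Fp)$ all monomorphisms split, since $\Hom(A,B[1])=0$. As $\End(\one)=\Q$,
the object $\one$ is simple. A nonzero map $\one\to K$ thus induces a monomorphism
into the summand $\pH^0K$, and this monomorphism has a retraction.
\end{proof}

\section{Motives over the ring of integers}\label{sec:rings}

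\subsection{Residues}

This subsection uses Section \ref{sec:geom} only.

\begin{definition}
For $K\in\DMgm(F)$, the \emph{residue} at $\pp$ is the map
\[
\rho_\pp:\H^r(F,K)=\H^r(S,\eta_*K)\longrightarrow\H^r(\Fp,i_\pp^*\eta_*K)
\]
given by the functor $i_\pp^*$. We put $\H^r_!(F,K)=\bigcap_\pp\ker\rho_\pp$.
\end{definition}

This is a subfunctor of $\H^r(F,-)$, compatible with shifts. In particular, if
$K'\to K$ has a retraction, a class of $K'$ lies in $\H^r_!$ if and only if its
image does.

Let $L\in\DMgm(S)$. The functor $i_\pp^*$ commutes with sums, being a left adjoint,
and $i_\pp^*i_{\qq*}=0$ for $\qq\ne\pp$. It therefore turns \eqref{eq:loc} into a
distinguished triangle
\begin{equation}\label{eq:locp}
i_\pp^!L\longrightarrow i_\pp^*L\longrightarrow i_\pp^*\eta_*\eta^*L .
\end{equation}
Since $\one$ is compact, the two triangles give a commutative diagram with exact
rows, whose right vertical map is the projection:
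\begin{equation}\label{eq:diag}
\begin{CD}
\H^r(S,L) @>{\eta^*}>> \H^r(F,\eta^*L) @>{\partial}>>
 \bigoplus_\qq\H^{r+1}(\mathbb F_\qq,i_\qq^!L)\\
@V{i_\pp^*}VV @VV{\rho_\pp}V @VVV\\
\H^r(\Fp,i_\pp^*L) @>>> \H^r(\Fp,i_\pp^*\eta_*\eta^*L) @>>> \H^{r+1}(\Fp,i_\pp^!L).
\end{CD}
\end{equation}

\begin{proposition}\label{prop:key}
Let $L\in\DMgm(S)$ and $r\in\mathbb Z$. If $\H^r(\Fp,i_\pp^*L)=0$ for all $\pp$,
then
\[
\im\bigl(\H^r(S,L)\to\H^r(F,\eta^*L)\bigr)=\H^r_!(F,\eta^*L).
\]
\end{proposition}

\begin{proof}
The lower right arrow of \eqref{eq:diag} is injective. So $\rho_\pp(a)=0$ if and
only if the $\pp$-component of $\partial a$ is zero. Hence
$\H^r_!(F,\eta^*L)=\ker\partial=\im\eta^*$.
\end{proof}

For example, $\mathbb F_\pp^\times\otimes\Q=0$, so that $L=\one(1)$ gives
$\H^1_!(F,\one(1))=\mathcal O_F^\times\otimes\Q$.

\subsection{The intermediate extension}

Following \cite[Definition 5.7]{Sch}, call $L\in\DMgm(U)$ \emph{smooth} if
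$i_\pp^!L\cong i_\pp^*L(-1)[-2]$ for all $\pp\in U$.

\begin{lemma}\label{lem:smooth}
For every $L\in\DMgm(S)$, the motive $j^*L$ is smooth for all small enough $U$.
\end{lemma}

\begin{proof}
A strong dual of $\eta^*L$ consists of an object and two morphisms satisfying two
identities. By continuity these extend to some $U$. Then $j^*L=A^\vee$ with $A$
strongly dualizable. Monoidal functors preserve strong duals, so
$(i_\pp^*A)^\vee=i_\pp^*L$ for $\pp\in U$. Now apply Axiom \ref{ax:six}(c).
\end{proof}

For every $N\in\MM(F)$ there is an $M\in\MM(S)$ with $\eta^*M\cong N[1]$: extend
$N[1]$ to some $U$ and apply $\pH^0j_*$. Thus the following definition, which is
\cite[Definition 5.13]{Sch}, applies to all $N$.

\begin{definition}
Let $N\in\MM(F)$. Choose $M\in\MM(S)$ with $\eta^*M\cong N[1]$, and $U$ such that
$j^*M$ is smooth. Put
\[
\eta_{!*}(N[1])=\im(j_!j^*M\to j_*j^*M)\in\MM(S).
\]
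\end{definition}

\begin{proposition}\label{prop:ext}
Let $E=\eta_{!*}(N[1])$.
\begin{enumerate}
\item[(a)] For all $\pp$, the motive $i_\pp^*E$ is concentrated in degree $-1$, and
$i_\pp^!E$ in degree $1$.
\item[(b)] $E$ is independent of the choices and functorial in $N$.
\item[(c)] Restriction to the generic point gives isomorphisms
\[
\H^{-1}(S,E)\cong\H^0(F,N),\qquad \H^0(S,E)\cong\H^1_!(F,N).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $j^*E=j^*M$. For $\pp\in U$, the object
$i_\pp^!E\cong i_\pp^*E(-1)[-2]$ lies both in degrees $[0,1]$ and in degrees
$[1,2]$, which gives the claim. Let $\pp\notin U$. The right exact functor
$\pH^0i_\pp^*$ kills $j_!j^*M$, hence its quotient $E$. The left exact functor
$\pH^0i_\pp^!$ kills $j_*j^*M$, hence its subobject $E$.

(b) Let $E'$ be constructed from $N'$ with any choices. By (a),
$\Hom(i_\pp^*E',i_\pp^!E[m])=0$ for $m=0,1$. Applying $\Hom(E',-)$ to the triangle
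\eqref{eq:loc} for $E$ shows that $\eta^*[-1]:\Hom(E',E)\to\Hom(N',N)$ is bijective.

(c) By (a), $\H^r(\Fp,i_\pp^!E)=0$ for $r\le0$. So by \eqref{eq:loc} the map
$\H^r(S,E)\to\H^{r+1}(F,N)$ is bijective for $r=-1$ and injective for $r=0$. By (a)
and Lemma \ref{lem:split}(a) we have $\H^0(\Fp,i_\pp^*E)=0$, and Proposition
\ref{prop:key} gives the image for $r=0$.
\end{proof}

\section{$f$-cohomology}\label{sec:f}

\subsection{Unramified classes}

Let $I_\pp$ be an inertia group at $\pp$. Unwinding
\cite[Definitions 6.1, 6.4, 6.6]{Sch} gives the following.

\begin{definition}
For $N\in\MM(F)$, the group $\H^1_{f,\backslash\mathrm{crys}}(F,N)$ consists of the
$a\in\H^1(F,N)$ such that $a_\ell$ restricts to zero in $\H^1(I_\pp,N_\ell)$ for all
primes $\ell$ and all $\pp\nmid\ell$.
\end{definition}

\begin{theorem}\label{thm:ram}
For every $N\in\MM(F)$, restriction to the generic point is a natural isomorphism
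\[
\H^0(S,\eta_{!*}(N[1]))\xrightarrow{\ \cong\ }\H^1_{f,\backslash\mathrm{crys}}(F,N).
\]
\end{theorem}

\begin{proof}
Fix $a\in\H^1(F,N)$, a prime $\ell$ and $\pp\nmid\ell$. By Proposition
\ref{prop:ext}(c), it suffices to show that $\rho_\pp(a)=0$ if and only if $a_\ell$
vanishes on $I_\pp$.

By continuity, $N$ and $a$ extend to some $U$ not containing $\pp$. Taking the
direct image under $j$, we obtain $L\in\DMgm(S)$ and $b\in\H^1(S,L)$ with
\[
\eta^*L=N,\qquad \eta^*b=a,\qquad i_\pp^!L=0.
\]
By \eqref{eq:locp} and the left square of \eqref{eq:diag}, the residue $\rho_\pp(a)$
is identified with the morphism $i_\pp^*b:\one\to i_\pp^*L[1]$ of $\DMgm(\Fp)$.

Let $C$ be the realization of $L$ over $\Spec\OF[1/\ell]$, and $C_{\bar\pp}$ its
geometric stalk at $\pp$. Realizing $i_\pp^*b$ and passing to the stalk gives the
germ $\beta:\Q_\ell\to C_{\bar\pp}[1]$ of $b_\ell$. If $i_\pp^*b=0$, then $\beta=0$.
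Otherwise $i_\pp^*b$ has a retraction by Lemma \ref{lem:split}(a). Then $\beta$ has
one too, so $\beta\ne0$.

Finally $i_\pp^!C=(i_\pp^!L)_\ell=0$, so $C$ is the derived direct image of its
restriction to the complement of $\pp$. The stalk of such a direct image is the
cohomology of the fraction field of the strict henselization at $\pp$, whose
absolute Galois group is $I_\pp$. (See \cite[III.1.15]{Mil} for finite coefficients;
the groups are finite, so the formula passes to the limit.) In other words,
restriction to this field is an isomorphism
$\H^1(C_{\bar\pp})\cong\H^1(I_\pp,N_\ell)$. It sends the germ $\beta$ of $b_\ell$ to
the restriction of $\eta^*b_\ell=a_\ell$.
\end{proof}

\subsection{Classes that extend to a model}

\begin{definition}
Let $X_\eta$ be smooth and projective over $F$, and let $X/S$ be a projective model,
not necessarily regular. As in \cite[Definition 6.10]{Sch}, put
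\[
\H^i(X_\eta,n)_\OF=\im\bigl(\H^i(X,n)\to\H^i(X_\eta,n)\bigr).
\]
\end{definition}

\begin{theorem}\label{thm:model}
For $i<2n$ the group $\H^i(X_\eta,n)_\OF$ does not depend on $X$. With
$N=\h^{i-1}(X_\eta,n)$ and $E=\eta_{!*}(N[1])$, there are natural isomorphisms
\[
\H^0(S,E)\cong
\begin{cases}
\H^i(X_\eta,n)_\OF & i<2n,\\
\CH^n(X_\eta)_{\Q,\mathrm{hom}} & i=2n,
\end{cases}
\]
the last group being that of homologically trivial cycles. For all $i$ one has
$\H^{-1}(S,E)\cong\H^0(F,N)$.
\end{theorem}

\begin{proof}
The statement on $\H^{-1}$ is part of Proposition \ref{prop:ext}(c).

\emph{The case $i<2n$.} By base change, Lemma \ref{lem:split}(a), \eqref{eq:w1} and
\eqref{eq:w2},
\[
\H^i(\Fp,i_\pp^*\M(X)(n))=\Hom(\one,\h^i(X_\pp,n))=0
\]
for every closed fiber $X_\pp$. Proposition \ref{prop:key} therefore gives
\begin{equation}\label{eq:model}
\H^i(X_\eta,n)_\OF=\H^i_!(F,\M(X_\eta)(n)),
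\end{equation}
and the right side does not involve $X$. Now let $K$ be any direct summand of
$\M(X_\eta)(n)$. Then $\H^0(F,\pH^iK)=0$ by \eqref{eq:w1} and \eqref{eq:w2}, so the
map $e$ of Lemma \ref{lem:split}(b) is bijective for $r=i$. It matches the subgroups
$\H_!$, because it is induced by a split monomorphism. With Proposition
\ref{prop:ext}(c) we obtain
\begin{equation}\label{eq:summand}
\H^0\bigl(S,\eta_{!*}((\pH^{i-1}K)[1])\bigr)\cong\H^1_!(F,\pH^{i-1}K)
\cong\H^i_!(F,K).
\end{equation}
Take $K=\M(X_\eta)(n)$ and compare with \eqref{eq:model}.

\emph{The case $i=2n$.} Construct $E$ from $M=\h^{2n}(X,n)$, with $U$ so small that
$X_U/U$ is smooth. By \eqref{eq:w2}, $j^*M$ has weight $0$. Hence $j_*j^*M$, its
subobject $E$, and $i_\pp^!E$ all have weights $\ge0$. So $\pH^1i_\pp^!E$ has weights
$\ge1$, and $\H^1(\Fp,i_\pp^!E)=0$ by Lemma \ref{lem:split}(a) and \eqref{eq:w1}.
The top row of \eqref{eq:diag} shows that the injection $\H^0(S,E)\to\H^1(F,N)$ is
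onto.

By Lemma \ref{lem:split}(b), $\H^1(F,N)$ is the group of $z\in\CH^n(X_\eta)_\Q$
whose image $z_0:\one\to\h^{2n}(X_\eta,n)$ is zero. As realization over $F$ is
$t$-exact, $(z_0)_\ell$ is the class of $z$ in
$\H^{2n}(X_\eta\times_F\bar F,\Q_\ell(n))$. It remains to see that $z_0\ne0$ implies
$(z_0)_\ell\ne0$. Subobjects of $\one$ in $\MM(F)$ are pure, hence direct summands
by Axiom \ref{ax:wt}(c). Since $\End(\one)=\Q$, the object $\one$ is simple. A
nonzero $z_0$ is thus a monomorphism, and so is its realization.
\end{proof}

We recall Scholl's result (\cite[Theorem 1.1.6]{SchollI}; see also
\cite[Section 1]{SchollII}). For effective Chow motives $P$ over $F$ he defines
subspaces
\[
\H^i_{\mathcal M/\mathcal O}(P,n)\subset\H^i(F,\iota(P)(n))
\]
that are respected by all morphisms of Chow motives. If $Y/S$ is regular, proper and
flat, the subspace for $P=h(Y_\eta)$ is the image of $K_{2n-i}(Y)^{(n)}_\Q$.

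\begin{theorem}\label{thm:scholl}
Let $X_\eta/F$ be smooth and projective, let $h_\eta$ be a direct summand of the
Chow motive $h(X_\eta,n)$, and let $P$ be the corresponding summand of $h(X_\eta)$.
For $i<2n$ the group
\[
\H^0\bigl(S,\eta_{!*}(\pH^{i-2n-1}(\iota(h_\eta))[1])\bigr)
\]
is well defined and naturally isomorphic to $\H^i_{\mathcal M/\mathcal O}(P,n)$.
\end{theorem}

\begin{proof}
The group is well defined because $\eta_{!*}(-[1])$ is a functor on all of $\MM(F)$.
By \eqref{eq:summand} for $K=\iota(h_\eta)[-2n]=\iota(P)(n)$, it is
$\H^i_!(F,\iota(P)(n))$. So we must compare two subfunctors of
$P\mapsto\H^i(F,\iota(P)(n))$.

If $Y/S$ is regular, projective and flat, they agree on $h(Y_\eta)$ by
\eqref{eq:model} and Axiom \ref{ax:six}(d). They then agree on every direct summand
of $h(Y_\eta)$. By de Jong's theorem \cite[Theorem 8.2]{dJ}, applied to each
component, there are such a $Y$ and a surjective generically finite morphism
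$\varphi:Y_\eta\to X_\eta$. On each component of $X_\eta$, the composite
$\varphi_*\varphi^*$ is multiplication by the degree. Hence $h(X_\eta)$, and with it
$P$, is a direct summand of $h(Y_\eta)$.
\end{proof}

\end{document}
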